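\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}

\title{Cram\'er Type Moderate Deviations for\\ Kernel-Studentized Sums under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact moderate deviation tail of the usual $t$-statistic for a time series mean, studentized by a kernel estimate of the long-run variance. The data are geometrically strong mixing or geometric moment contracting, and have only $r>2$ moments. No observation is discarded or truncated. The tail equals a Gaussian determinant times a skewness factor, up to $x=n^{1/4-\epsilon}$ when $r=4$. In particular, for $r>3$ the Newey--West statistic with bandwidth of order $n^{1/3}$ has normal tails for $x=o(n^{1/6})$, the range known for independent data, and this range is exact. Positive definiteness of the kernel is sufficient for these results, and without it they fail at $x\asymp\sqrt{\log n}$. We apply them to simultaneous confidence intervals for $\exp(o(n^{1/3}))$ means.
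\end{abstract}

\section{Introduction}

Dividing a sum by an estimate of its standard deviation can turn polynomial tails into Gaussian ones. Let $X_j$ be i.i.d.\ with mean zero, variance $\sigma^2>0$ and $E|X_j|^r<\infty$, where $2<r\le3$. Jing, Shao and Wang \cite{JSW} proved that
\begin{equation}\label{jsw}
\frac{P\big(\sum_{j\le n}X_j\ge x(\sum_{j\le n}X_j^2)^{1/2}\big)}{1-\Phi(x)}
=1+O(1)\frac{(1+x)^r}{n^{r/2-1}},\qquad 0\le x\le n^{1/2-1/r}.
\end{equation}
With four moments, Wang \cite{Wang} showed that the ratio is asymptotic to $\exp\{-x^3EX_1^3/(3\sigma^3\sqrt n)\}$ for $x=o(n^{1/4})$.

For a time series the denominator has to account for autocorrelation. The standard choice, following Newey and West \cite{NW} and Andrews \cite{And}, is
\begin{equation}\label{T}
T_n=\frac{\sqrt n\,\bar X}{V},\qquad
V^2=\frac1n\sum_{j,l=1}^nK\Big(\frac{j-l}{b}\Big)(X_j-\bar X)(X_l-\bar X),
\end{equation}
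with a kernel $K$ and a bandwidth $b$. We put $T_n=0$ if $V^2\le0$. Edgeworth expansions for $T_n$ are available \cite{GK,SPJ}, but they do not control the very small probabilities needed in large-scale testing.

The known extensions of \eqref{jsw} to time series use other statistics and have shorter ranges. Chen, Shao and Wu \cite{CSW} delete blocks of data so that the remaining block sums are almost independent. Under geometric dependence they reach $x=o(n^{1/8})$. Gao, Shao and Shi \cite{GSS} keep all blocks, and reach $n^{1/10}$ under geometric moment contraction with four moments. Jirak \cite{Jir} adds a clipped bias correction to the block variance, and obtains the error $(1+x^3)/\sqrt n$ for $x\le cn^{1/12}$. Zhang, Liu and Zhang \cite{ZLZ} reach $n^{1/6}$ with clipped cross-products, for locally dependent data with known neighborhoods. See \cite{FGLS} for results under conditional moment assumptions. The extension of \eqref{jsw} to dependent data is listed as an open problem in \cite{SZ}.

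In this paper we show that, under geometric dependence, the ordinary statistic \eqref{T} has the full range of both results for independent data, apart from a factor $n^\epsilon$ at the limit set by the moments. Theorem \ref{main} gives an asymptotic formula for $P(T_n\ge x)$ for general kernels and bandwidths. It covers the quadratic spectral kernel, which weights all lags and is not a sum of local squares. The property that makes self-normalization work is positive definiteness of $K$. It is usually imposed only to keep $V^2$ nonnegative. We show that it also limits the contribution of any $m$ outliers to $T_n$ to order $\sqrt m$, and that it cannot be dropped (Theorem \ref{nec}).

Our formula has relative error $o(1)$, and we do not claim the rates of \cite{Jir,ZLZ} on their ranges. We assume stationarity and a nonrandom bandwidth, and do not treat the stretched exponential dependence allowed in \cite{CSW,GSS,Jir}.

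Section \ref{dep} states the dependence conditions, Section \ref{res} the main results, and Section \ref{app} the application. Section \ref{pf} contains the proofs.

\section{Dependence Measures}\label{dep}

Let $(X_j)_{j\in\mathbb Z}$ be strictly stationary, with $\gamma_h=EX_0X_h$. Assume that, for some $2<r\le4$,
\begin{equation}\label{mom}
EX_0=0,\qquad E|X_0|^r\le c_1^r,\qquad \sigma^2:=\sum_{h\in\mathbb Z}\gamma_h\ge c_2^2>0.
\end{equation}
We need one of the following two conditions.

\subsection{Strong mixing}
Let $\alpha(m)$ be the supremum of $|P(E\cap E')-P(E)P(E')|$ over $E\in\sigma(X_j:j\le0)$ and $E'\in\sigma(X_j:j\ge m)$; see \cite{Bra}. The first condition, which is weaker than geometric $\beta$-mixing, is
\begin{equation}\label{mix}
\alpha(m)\le a_1e^{-a_2m},\qquad m\ge1.
\end{equation}

\subsection{Functional dependence}
Following Wu \cite{Wu}, let $X_j=G(\ldots,\varepsilon_{j-1},\varepsilon_j)$ with i.i.d.\ innovations. Let $X_j^*$ be obtained by replacing all $\varepsilon_l$, $l\le0$, with independent copies. The second condition is geometric moment contraction in $L^1$:
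\begin{equation}\label{gmc}
E|X_m-X_m^*|\le a_1e^{-a_2m},\qquad m\ge1.
\end{equation}

Under either condition, the joint cumulants of order $d<r$ decay exponentially in the diameter of their index set. This is standard: use Davydov's inequality under \eqref{mix}, and interpolation between $L^1$ and $L^r$ under \eqref{gmc}. We may therefore define the long-run skewness
\[
\kappa=\sigma^{-3}\sum_{h,l\in\mathbb Z}EX_0X_hX_l\quad\text{if }r>3,\qquad \kappa=0\quad\text{if }r\le3.
\]

\section{Main results}\label{res}

\subsection{Kernel-Studentized Sum}
The kernel is even and continuous, and for some $q\in(0,2]$ and some nonincreasing integrable function $\bar K$ on $[0,\infty)$,
\begin{equation}\label{ker}
|1-K(u)|\le C|u|^q,\qquad |K(u)|\le\bar K(|u|),\qquad \int K(u)\,du>0.
\end{equation}
It is \emph{positive definite} if every matrix $(K(u_j-u_l))$ is positive semidefinite. The Bartlett kernel $(1-|u|)_+$ used in \cite{NW} has these properties with $q=1$. The Parzen and quadratic spectral kernels have them with $q=2$.

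Let $A$ be the symmetric matrix with $V^2=X\cdot AX$, where $X=(X_1,\ldots,X_n)$. Let $\Sigma$ be the covariance matrix of $X/\sigma$.

\subsection{Moderate Deviation under Geometric Dependence}

\begin{theorem}\label{main}
Assume \eqref{mom}, and either \eqref{mix} or \eqref{gmc}. Let $K$ be positive definite and satisfy \eqref{ker}. Fix $\epsilon>0$. Then, uniformly in $b$ and $x\ge0$ such that
\begin{equation}\label{range}
b\ge n^\epsilon,\qquad 1+x\le n^{-\epsilon}\min\{n^{1/2-1/r},\,(n/b)^{1/2}\},
\end{equation}
we have
\begin{equation}\label{formula}
\frac{P(T_n\ge x)}{1-\Phi(x)}
=\frac{e^{x^2/2}}{\det(I+x^2\Sigma A)^{1/2}}\,
\exp\Big\{-\frac{\kappa_nx^3}{3\sqrt n}\Big\}\,(1+o(1)).
\end{equation}
Here $\kappa_n=\kappa+O(\eta_n)$ with $\eta_n=b^{-q}+(1+x)^2b/n$, and $\kappa_n=0$ if $r\le3$ or all third cumulants vanish. The error terms are uniform over processes with given $r,c_1,c_2,a_1,a_2$.
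\end{theorem}

For Gaussian data only the determinant factor remains. So at this precision, heavy tails and nonlinear dependence enter only through the skewness. The lower tail follows on replacing $X$ by $-X$.

\subsection{Range of the Normal Approximation}

\begin{corollary}\label{normal}
In Theorem \ref{main}, $P(T_n\ge x)\sim1-\Phi(x)$ whenever \eqref{range} holds and
\[
x=o\big(\min\{n^{1/6},\ b^{q/2},\ (n/b)^{1/4}\}\big).
\]
If $(1-K(u))/|u|^q\to k_q$ as $u\to0$, and $\gamma^{(q)}=\sigma^{-2}\sum_h|h|^q\gamma_h$, then throughout \eqref{range}
\begin{equation}\label{three}
\log\frac{P(T_n\ge x)}{1-\Phi(x)}
=\frac{k_q\gamma^{(q)}+o(1)}2\,\frac{x^2}{b^q}
-\frac{\kappa+o(1)}3\,\frac{x^3}{\sqrt n}
+\frac{\int K^2+o(1)}4\,\frac{x^4b}{n}+o(1).
\end{equation}
\end{corollary}

The three terms come from the bias of $V^2$, the skewness of the data and the variance of $V^2$. For the Newey--West statistic with the customary bandwidth $b\sim b_0n^{1/3}$, all three become visible at the same point. If $r>3$, the normal approximation holds for $x=o(n^{1/6})$, while at $x\sim un^{1/6}$,
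\[
\frac{P(T_n\ge x)}{1-\Phi(x)}\to\exp\Big\{\frac{\gamma^{(1)}u^2}{2b_0}-\frac{\kappa u^3}3+\frac{b_0u^4}6\Big\}.
\]
The range $o(n^{1/6})$ is thus exact for every such process. If $r\le3$, the approximation holds for $x\le n^{1/2-1/r-\epsilon}$. For $q=2$ and $r>3$, the range $o(n^{1/6})$ is reached by all bandwidths between $n^{1/6}$ and $n^{1/3}$, including the order $n^{1/5}$ of \cite{And}.

\subsection{Small Sample Corrections}
The variance term can be removed by using the computable reference tail
\[
p_n(x)=(1-\Phi(x))\,e^{x^2/2}\det(I+x^2A)^{-1/2}.
\]
It plays the role of the Student correction suggested in \cite{CSW}.

\begin{corollary}\label{pivot}
In Theorem \ref{main},
\[
P(T_n\ge x)=p_n(x)\exp\Big\{-\frac{\kappa_nx^3}{3\sqrt n}+O(x^2b^{-q})+o(1)\Big\}.
\]
In particular, if $r=4$, $q=2$ and $b\asymp n^{1/4}$, then
\[
P(T_n\ge x)\sim p_n(x)\exp\{-\kappa x^3/(3\sqrt n)\}\quad\text{uniformly for }0\le x\le n^{1/4-\epsilon}.
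\]
\end{corollary}

\subsection{Necessity of the Conditions}

\begin{theorem}\label{nec}
Let $K$ satisfy \eqref{ker}.
\begin{itemize}
\item[(1)] Suppose that $K$ is not positive definite, $b\to\infty$ and $b/n\to0$. Let the $X_j$ be i.i.d.\ with a Student distribution with any fixed number, larger than four, of degrees of freedom. Then $P(T_n\ge n^2)\ge n^{-C}$ for some $C$ and all large $n$. Hence the normal approximation fails at $x=C'\sqrt{\log n}$ for large $C'$.
\item[(2)] Suppose that $K$ is positive definite and $2<r\le3$. Let $x$ and $b$ satisfy \eqref{range} with $4$ in place of $r$, and let $x/n^{1/2-1/r}\to\infty$. Then there are i.i.d.\ sequences, depending on $n$ and satisfying \eqref{mom} with fixed constants, for which the ratio of the left side of \eqref{formula} to the right side tends to infinity.
\end{itemize}
\end{theorem}

Part (1) applies to the Tukey--Hanning kernel and to flat-top kernels. Example 3.3 of \cite{ZLZ} exhibits the same mechanism for a lag-one variance estimate.

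\section{Applications}\label{app}

Let $(Z_{j1},\ldots,Z_{jp})$, $1\le j\le n$, be a stationary vector series with mean $(\mu_1,\ldots,\mu_p)$. Suppose that each centered component satisfies the conditions of Section \ref{dep} with the same constants and with $r>3$. The dependence between components is arbitrary. Let $V_l^2$ be the Newey--West estimate for component $l$ with $b\asymp n^{1/3}$, and consider the intervals
\begin{equation}\label{ci}
\bar Z_l\pm\Phi^{-1}\big(1-\alpha/(2p)\big)\,V_l/\sqrt n,\qquad 1\le l\le p.
\end{equation}
If $\log p=o(n^{1/3})$, the critical value is $o(n^{1/6})$. By Corollary \ref{normal}, each interval then misses its mean with probability $(1+o(1))\alpha/p$, uniformly in $l$. (The event $V_l=0$ is negligible by Section \ref{inv}.) So the simultaneous coverage is at least $1-\alpha-o(1)$.

The condition on $p$ is the one found by Fan, Hall and Yao \cite{FHY} for independent observations. The intervals of \cite{CSW} require $\log p=o(n^{1/4})$. They also use half of the data, and so are asymptotically $\sqrt2$ times as long as \eqref{ci}.

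\section{Proofs}\label{pf}

We estimate the Laplace transform of $(\sqrt n\bar X,V^2)$ and then invert it. A Gaussian integral (the Hubbard--Stratonovich transformation) makes the exponent linear in the data. Positive definiteness lets us shift this integral so that the linear form is almost purely imaginary at all large observations, whose size then does not matter. This replaces the leave-one-out inequality of \cite{JSW}. The remaining dependence is handled by a cluster expansion in the spirit of Heinrich \cite{Hei} and Dobrushin \cite{Dob}.

\subsection{Notation}
It suffices to prove Theorem \ref{main} along an arbitrary sequence of admissible $x$, $b$ and processes. We take $n$ large and $\sigma=1$. For vectors, $|\cdot|_1$, $|\cdot|$ and $|\cdot|_\infty$ are the $\ell^1$, $\ell^2$ and $\ell^\infty$ norms, and $z\cdot w$ is bilinear. We write $\|\cdot\|_p$ for $L^p$ norms and $\|\cdot\|$ for operator norms.

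Put $a=n^{-1/2}(1,\ldots,1)$, $L=a\cdot X$ and $B=A^{1/2}$. By \eqref{ker},
\begin{equation}\label{A}
Aa=0,\qquad\|A\|\le Cb/n,\qquad nA_{jl}=K((j-l)/b)+O(b/n).
\end{equation}
Let $\Theta$ be the trilinear form with coefficients $EX_jX_lX_h$ if $r>3$, and let $\Theta=0$ otherwise. Set $\Lambda(z)=\frac12z\cdot\Sigma z+\frac16\Theta(z,z,z)$. The decay of the cumulants gives
\begin{equation}\label{S}
\|\Sigma\|\le C,\quad|\Sigma a-a|_1\le \frac C{\sqrt n},\quad\|\Theta(v,\cdot,\cdot)\|\le C|v|_\infty,\quad\Theta(a,a,a)=\frac{\kappa+O(1/n)}{\sqrt n}.
\end{equation}
For $s\ge0$ define $A_s=B(I+2sB\Sigma B)^{-1}B\preceq A$ and $\chi(s)=\tr[\Theta(a,\cdot,\cdot)A_s]$. Write $y=1+x$. Since $\tr(A-A_s)\le Csb/n$, \eqref{A} shows that for $s=O(y^2)$,
\begin{equation}\label{tr}
\tr(\Sigma A_s)=1+O(\eta_n),\qquad\sqrt n\,\chi(s)=\kappa+O(\eta_n).
\end{equation}

Let $\delta=\epsilon/100$, and put
\[
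\zeta_l=n^{(l+1)\delta}y/\sqrt n\quad(l=0,1,2),\qquad H=n^{-\delta}/\zeta_2,\qquad\ell=\lceil n^{3\delta}\max(b,\sqrt n)\rceil.
\]
Cut $\{1,\ldots,n\}$ into $k=\lceil n/\ell\rceil$ consecutive \emph{blocks} of length $\ell$, the last possibly shorter. Let $N_0=n^\delta k$. Condition \eqref{range} gives $y^2\le n^{-2\epsilon}\min(\sqrt n,n/b)$, and
\begin{equation}\label{par}
nH^{-r}\le n^{-\epsilon},\quad H^{2-r}\le n^{-2\epsilon},\quad\ell\zeta_2^2\le1,\quad n^\epsilon y^2\le k\le N_0\le n^{-\delta}\min(\ell,n/b).
\end{equation}
In particular, any factor $\exp(CN_0\log^2n)$ is absorbed by $e^{-c\ell}$ after decreasing $c$.

\subsection{Large observations}
Let $U_j$ be i.i.d.\ uniform on $[1,2]$, independent of $X$. Call $j$ \emph{large} if $U_j|X_j|>H$. Put $\tau_j=\lceil\log(n^3U_j|X_j|)\rceil$ if $j$ is large, and $\tau_j=0$ otherwise. Let $\xi_j=X_j1\{\tau_j=0\}$, so that $|\xi_j|\le H$.

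A random variable is \emph{elementary on $J$ with slope $\nu\ge1$} if it has the form
\[
h\big((\tau_j)_{j\in J}\big)\exp\Big(\sum_{j\in J}z_j(\tau_j)X_j\Big),
\]
with complex functions $h$ and $z_j$ such that $|z_j|\le\nu$.

\begin{lemma}\label{dec}
If $\Psi$ is a function of $(X_j,\tau_j)_{j\le l}$, and $\Psi'$ is elementary on $[l+m,n]$ with slope $\nu$, then
\[
|E\Psi\Psi'-E\Psi\,E\Psi'|\le C\nu e^{-cm}\|\Psi\|_4\|\Psi'\|_4.
\]
\end{lemma}

\begin{proof}
Under \eqref{mix} this is Davydov's inequality, since adjoining the $U_j$ does not change $\alpha(m)$. Under \eqref{gmc}, resample the innovations up to time $l$, keep the $U_j$, and mark the new variables with a star. Then $\Psi'^*$ is a copy of $\Psi'$ independent of $\Psi$.

Put $d=e^{-a_2m/2}$. Outside an event of probability $Cd$ we have $\sum_{j\ge l+m}|X_j-X_j^*|\le d$. Given such values of $X$ and $X^*$, the probability that $\tau_j\ne\tau_j^*$ is at most $C|X_j-X_j^*|$, because $U_j$ has a bounded density and only boundedly many thresholds are within reach. Hence $|\Psi'-\Psi'^*|\le\nu d(|\Psi'|+|\Psi'^*|)$ outside an event of probability $Cd$. Apply H\"older's inequality to $E\Psi(\Psi'-\Psi'^*)$.
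\end{proof}

\begin{lemma}\label{cum}
{\rm(a)} For fixed $d_0\ge3$ and complex $z$ with $|z|_\infty\le\zeta_0$, the Taylor polynomial of degree $d_0$ of $\log Ee^{z\cdot\xi}$ at the origin equals $\Lambda(z)+o(1)$.

{\rm(b)} For each $C_0$ there is $C$ such that $Ee^{u\cdot\xi}\le\exp(C|J|\zeta_2^2)$ for all real $u$ supported in an interval $J$ with $|u|_\infty\le C_0\zeta_2$.
\end{lemma}

\begin{proof}
(a) Let $c_d(j_1,\ldots,j_d)$ be the joint cumulant of $X_{j_1},\ldots,X_{j_d}$ if $d<r$, and zero if $d\ge r$. H\"older's inequality shows that the cumulant of $\xi_{j_1},\ldots,\xi_{j_d}$ differs from $c_d$ by $O(H^{d-r})$.

If the indices have a gap longer than $\log^2n$, both quantities are smaller than any power of $n$. Indeed, Cauchy's formula on the polydisc of radius $1/H$ writes each monomial in $\xi$ as an average of elementary variables bounded by $CH^d$. So by Lemma \ref{dec} the moments factorize across the gap up to such an error. Thus, for each $j_1$,
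\begin{equation}\label{cumb}
\sum_{j_2,\ldots,j_d}|\mathrm{cum}(\xi_{j_1},\ldots,\xi_{j_d})-c_d(j_1,\ldots,j_d)|\le C(\log n)^{2d}H^{d-r}.
\end{equation}
Since $\zeta_0H\le1$ and $nH^{-r}\le n^{-\epsilon}$, (a) follows.

(b) We treat $|J|\le n^{\delta(1+l/2)}$ by induction on $l$, for all $C_0$ at once. Boundedly many steps suffice. This is a simple form of the multiscale argument of \cite{MPR}.

For $l=0$ we have $|u\cdot\xi|\le C_0$. By \eqref{cumb} and \eqref{par}, both $|Eu\cdot\xi|$ and $E(u\cdot\xi)^2$ are at most $C|J|\zeta_2^2$, which gives the claim.

For $l\ge1$, cut $J$ into pieces of length $m=\lfloor n^{\delta(1+l)/2}\rfloor$. Separate the odd pieces from the even ones by the Cauchy--Schwarz inequality, and apply Lemma \ref{dec} repeatedly. Since $\sum|u_j\xi_j|\le C_0n^{-\delta}|J|=o(m)$, the total error is $O(e^{-cm})$, which is $o(\zeta_2^2)$. Now use the induction hypothesis with $2C_0$ on each piece.
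\end{proof}

An interval $J$ with an integer label $t\ge1$ has \emph{cost}
\[
m(J,t)=\Big\lceil\frac{|J|b^{-1}\log n+t}{\log\log n}\Big\rceil.
\]
A \emph{cover} of an interval $I$ is a family of disjoint labelled subintervals such that each large $j\in I$ lies in one with label at least $\tau_j$. Let $N(I)$ be the least total cost of a cover. It vanishes exactly when $I$ has no large point, and it is subadditive under partitions of $I$. Let $N$ be the sum of $N(I)$ over the $k$ blocks.

\begin{lemma}\label{cov}
For each $C_0>0$ we have $Ee^{C_0\min(N,N_0)}=1+o(1)$. In particular, $\Omega=\{N\le N_0\}$ satisfies $P(\Omega^c)\le2e^{-N_0}$.
\end{lemma}

\begin{proof}
Put $\theta=n^{-1-\epsilon/2}$. We claim that for every $C_0$ and every interval $I\subset[1,n]$,
\begin{equation}\label{cl}
Ee^{C_0N(I)}\le\exp(C|I|\theta).
\end{equation}
If $|I|\le b$, cover $I$ by itself. This gives
\[
Ee^{C_0N(I)}-1\le|I|\,n^{o(1)}E\big[|X_0|^{o(1)};|X_0|>H/2\big]\le|I|\,n^{o(1)}H^{-r}\le|I|\theta.
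\]

Suppose that \eqref{cl} holds for all $C_0$ and all lengths up to an integer $m\ge\lfloor b\rfloor$. Cut an arbitrary interval $I$ into pieces of length $m$, and let $S$ be the sum of their values of $N(\cdot)$. Then for $T\le m/\log n$,
\begin{equation}\label{cap}
Ee^{C_0\min(S,T)}\le\exp(C|I|\theta).
\end{equation}
To see this, separate odd and even pieces as before. Then remove one piece at a time, using Lemma \ref{dec} and $\min(s+s',T)\le\min(s,T)+\min(s',T)$. Each step has error $Ce^{-cm+4C_0T}$.

Now let $|I|\le mn^{\epsilon/2}$ and $T=m/\log n$. On $\{S\le T\}$, use $N(I)\le S$ and \eqref{cap}. The event $\{S>T\}$ has probability at most $Ce^{-T}$, and on it we use
\[
N(I)\le m(I,\max\tau_j)\le o(T)+\max\tau_j/\log\log n.
\]
By the Cauchy--Schwarz inequality, its contribution is at most $n^Ce^{-T/2+o(T)}=o(\theta)$. So \eqref{cl} extends to lengths $mn^{\epsilon/2}$, and in boundedly many steps to all lengths. Finally apply \eqref{cap} with $m=\ell$ and $T=N_0$.
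\end{proof}

\subsection{The role of positive definiteness}

\begin{lemma}\label{dual}
Let $(J_l,t_l)$ be disjoint labelled intervals of total cost $m\le N_0$. There is a real vector $u=B\theta$ such that
\[
|\theta|^2\le Cm,\qquad|u|_\infty\le Cn^{-1/2},\qquad|u_j-a_j|\le Ce^{-t_l}\ \text{ for }j\in J_l.
\]
\end{lemma}

\begin{proof}
For an empty family take $u=0$. Otherwise, write $\|w\|_K^2=\sum w_jw_{j'}K((j-j')/b)$ and $\hat w(\omega)=\sum w_je^{\ii j\omega/b}$. The function $\sum_hK(h/b)e^{\ii h\omega/b}$ is nonnegative, by positive definiteness. By \eqref{ker} and convergence of Riemann sums, it is at least $cb$ for $|\omega|\le c_0$, with some fixed $c_0\in(0,1]$. Therefore
\begin{equation}\label{low}
\|w\|_K^2\ge c\int_{-c_0}^{c_0}|\hat w(\omega)|^2\,d\omega.
\end{equation}

We use an inequality of Borwein and Erd\'elyi \cite{BE}. If $f$ lies in a translation invariant space of continuous functions of dimension $d$, then
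\begin{equation}\label{be}
|f(0)|^2\le\frac d{c_0}\int_{-c_0}^{c_0}|f|^2.
\end{equation}
For our spaces, which consist of entire functions, the proof is short. Take an orthonormal basis $(e_l)$ on $[-c_0/2,c_0/2]$ and a point $\omega_0$ of this interval where $\sum|e_l(\omega_0)|^2\le d/c_0$. Then apply the Cauchy--Schwarz inequality to $f(\cdot-\omega_0)$ at $\omega_0$.

Let $v$ be supported in $\bigcup J_l$, and put $e(v)=\sum_le^{-t_l}\sum_{j\in J_l}|v_j|$. Let $v''$ have at most $m$ nonzero coordinates. For $j\in J_l$ with left endpoint $j_l$, replace $e^{\ii(j-j_l)\omega/b}$ by its Taylor polynomial of degree less than $m_l=m(J_l,t_l)$. For $|\omega|\le1$ the error is at most
\[
(|J_l|/b)^{m_l}/m_l!\le\exp(|J_l|b^{-1}\log n)\,(\log n)^{-m_l}\le e^{-t_l}.
\]
So $\hat v+\hat v''$ is within $e(v)$ of a function with the same value at $0$, lying in a translation invariant space of dimension at most $2m$. By \eqref{low} and \eqref{be},
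\begin{equation}\label{sparse}
\Big|\sum_j(v_j+v_j'')\Big|\le C\sqrt m\,\big(\|v+v''\|_K+e(v)\big).
\end{equation}

Next let $v'\in\mathbb R^n$ be arbitrary. Following Maurey \cite{Pis}, average $m$ independent vectors, each equal to $|v'|_1\operatorname{sign}(v'_j)$ times the $j$th unit vector with probability $|v_j'|/|v'|_1$. Since $K(0)=1$, some realization $v''$ has $\|v''-v'\|_K\le|v'|_1/\sqrt m$, and always $|v''|_1\le|v'|_1$. Hence
\[
\Big|\sum_jv_j\Big|\le C\sqrt m\,\big(\|v+v'\|_K+e(v)\big)+C|v'|_1.
\]
Subtracting the mean from $w=v+v'$ gives $\|w\|_K\le\sqrt n\,|Bw|+C\sqrt{b/n}\,(|\sum v_j|+|v'|_1)$. As $mb/n\to0$, the last terms can be absorbed, and
\[
|a\cdot v|\le\inf_{v'}\big\{C\sqrt m\,|B(v+v')|+Cn^{-1/2}|v'|_1\big\}+Ce(v).
\]
By the minimax theorem, the infimum is the support function at $v$ of the compact convex set
\[
\{B\theta:|\theta|\le C\sqrt m\}\cap\{u:|u|_\infty\le Cn^{-1/2}\}.
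\]
The term $Ce(v)$ is the support function of the box with half-widths $Ce^{-t_l}$ on $J_l$. So, on the coordinates in $\bigcup J_l$, the vector $a$ lies in the sum of these two sets.
\end{proof}

\subsection{Factorization over blocks}
Given $z\in\mathbb C^n$, put $f_I=\exp(\sum_{j\in I}z_j\xi_j)$ for each block $I$. For a set $\cJ$ of blocks, put $Z(\cJ)=E\prod_{I\in\cJ}f_I$, and let $z_\cJ$ be $z$ with the coordinates outside $\cJ$ set to zero. From now on $p=\lceil\log n\rceil$.

\begin{lemma}\label{clu}
Suppose that $|z_\cJ|_\infty\le\zeta_0$.

{\rm(a)} $Z(\cJ)=\exp\{\Lambda(z_\cJ)+o(1)\}$.

{\rm(b)} Let $\cB$ be the set of the remaining blocks, and suppose that $|\re z|_\infty\le\zeta_0$. For $I\in\cB$, let $h_I$ be elementary on $I$ with slope $\nu$, and let $|h_I|\le e|f_I|1_{E_I}$ for an event $E_I$. Then
\[
\Big|E\prod_{I\in\cB}h_I\prod_{I\in\cJ}f_I\Big|\le C^{|\cB|}P\Big(\bigcap_{I\in\cB}E_I\Big)^{1-1/p}|Z(\cJ)|+\nu e^{-c\ell}.
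\]
\end{lemma}

\begin{proof}
Until the last paragraph we assume only $|z_\cJ|_\infty\le\zeta_1$. A set of blocks is connected if its blocks are consecutive.

Consider a product of elementary variables of slope $\nu$, one on each block of some set, each bounded in modulus by $\exp(1+\sum_{j\in I}u_j\xi_j)$ with $|u|_\infty\le\zeta_2$. By Lemma \ref{cum}(b), all partial products have $L^4$ norm at most $e^{Ck}$, and products of expectations over disjoint intervals obey the same bound. So by Lemma \ref{dec}, \emph{the expectation factorizes over the connected components, with error at most $\nu e^{-c\ell}$}. By \eqref{par}, this remains true for sums of $\exp(Ckp)$ such products.

Put $\varphi_I=f_I-1$ and $\rho=n^{-\delta/2}$. For $I\in\cJ$, Lemma \ref{cum}(b) gives $E\exp(n^\delta|\sum_{j\in I}z_j\xi_j|)\le C$. Hence $\|\varphi_I\|_{2p}\le Cpn^{-\delta}\le\rho$. Likewise $\|f_I\|_{2p}\le2$ for $I\in\cB$ in the setting of (b). Separate odd and even blocks, expand $|\varphi_I|^{2p}$ and factorize. Since $e^{-c\ell}\le\rho^{2pk}$, we obtain for $\Gamma\subset\cJ$
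\begin{equation}\label{prod}
\Big\|\prod_{I\in\Gamma}\varphi_I\prod_{I\in\cB}f_I\Big\|_p\le2\rho^{|\Gamma|}2^{|\cB|}.
\end{equation}
The same bound holds with $\cB$ empty.

Now let $\cB$ be any nonempty set of blocks disjoint from $\cJ$. Expand $\prod_\cJ(1+\varphi_I)$, and group the terms according to the part $\Gamma$ that is connected to $\cB$. This gives
\[
\prod_{I\in\cJ}f_I=\sum_\Gamma\prod_{I\in\Gamma}\varphi_I\prod_{I\in\cJ_\Gamma}f_I .
\]
Here every component of $\cB\cup\Gamma$ meets $\cB$, and $\cJ_\Gamma$ is $\cJ$ without $\Gamma$ and without the neighbors of $\cB\cup\Gamma$. We have $|\cJ\setminus\cJ_\Gamma|\le|\Gamma|+2|\cB|$. The set $\Gamma$ is determined by the lengths of its runs on the two sides of each block of $\cB$, so there are at most $2^{m+2|\cB|}$ choices with $|\Gamma|=m$. By factorization, for the $h_I$ used below,
\begin{equation}\label{exp}
\Big|E\prod_\cB h_I\prod_\cJ f_I\Big|\le\sum_\Gamma\Big|E\prod_\cB h_I\prod_\Gamma\varphi_I\Big|\,|Z(\cJ_\Gamma)|+\nu e^{-c\ell}.
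\end{equation}

We claim that adding one block $I$ on which $|z_j|\le\zeta_1$ multiplies $Z(\cJ)$ by a number within $1/2$ of $1$. Argue by induction on $|\cJ|$. The hypothesis gives $|Z(\cJ)|\ge2^{-k}$ and $|Z(\cJ_\Gamma)|\le2^{|\cJ\setminus\cJ_\Gamma|}|Z(\cJ)|$. Then \eqref{exp} with $\cB=\{I\}$ and $h_I=\varphi_I$, together with \eqref{prod}, yields
\[
|Z(\cJ\cup\{I\})-Z(\cJ)|\le\sum_{m\ge0}4^{m+2}\,2\rho^{m+1}|Z(\cJ)|+e^{-c\ell}\le|Z(\cJ)|/2.
\]
This proves the claim. Part (b) now follows from \eqref{exp}, H\"older's inequality and \eqref{prod}.

Finally let $|z_\cJ|_\infty\le\zeta_0$. By the claim, $w\mapsto\log Ee^{wz_\cJ\cdot\xi}$ is analytic and bounded by $k$ on the disc $|w|\le n^\delta$. At $w=1$ it is therefore within $o(1)$ of its Taylor polynomial of degree $\lceil2/\delta\rceil$. Lemma \ref{cum}(a) gives (a).
\end{proof}

\subsection{The Laplace transform}
Define $M(\lambda,s)=E[e^{\lambda L-sV^2};\Omega]$, which is entire because $X$ is bounded on $\Omega$. Put
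\[
\psi(\lambda,s)=\frac{\lambda^2}2-\frac12\log\det(I+2s\Sigma A)+\frac{\kappa\lambda^3}{6\sqrt n}-\lambda s\chi(s).
\]

\begin{proposition}\label{lap}
Fix $D\ge1$. Uniformly over real $\lambda,t,s$ with $|t|\le Dy$, $0<s\le Dy^2$ and $\lambda^2\le Ds$,
\[
M(\lambda,s)=e^{\psi(\lambda,s)+o(1)},\qquad|M(\lambda+\ii t,s)|\le Ce^{\psi(\lambda,s)-t^2/4}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: fixing the large observations.} In each block, select a cheapest cover by a fixed rule based on the $\tau_j$ of that block. A \emph{pattern} $\pp$ consists of two disjoint sets of blocks $\cB_1,\cB_2$ and a nonempty family of disjoint labelled subintervals of each block in $\cB_1$, with total cost $m\le N_0$. Put $|\pp|=m+|\cB_2|$.

Let $E_\pp$ be the event that the blocks of $\cB_1$ have these families as their selected covers, and that each block of $\cB_2$ contains a large point. Let $X^\pp$ equal $X$ on $\cB_1$ and $\xi$ elsewhere. Partition $\Omega$ according to the selected covers, and apply inclusion--exclusion to the blocks with no large point. This gives
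\begin{equation}\label{ie}
M(\lambda+\ii t,s)=\sum_\pp(-1)^{|\cB_2|}M_\pp,\qquad
M_\pp=E\big[e^{(\lambda+\ii t)a\cdot X^\pp-s|BX^\pp|^2};E_\pp\big].
\end{equation}

There are at most $n^{4h}$ patterns with $|\pp|=h$, so $\sum_{\pp\ne\emptyset}n^{-5|\pp|}\le1$. At any sample point, the events $E_\pp$ that occur number at most $3^{\min(N,N_0)}$, since $k\le N_0$. Each has $|\pp|\le2\min(N,N_0)$, and none with $\pp\ne\emptyset$ occurs if $N=0$. So Lemma \ref{cov} gives $\sum_{\pp\ne\emptyset}e^{C_1|\pp|}P(E_\pp)\to0$ for every $C_1$. As $n^{5/p}\le e^5$, H\"older's inequality yields, for every $C_0$,
\begin{equation}\label{sum}
\sum_{\pp\ne\emptyset}e^{C_0|\pp|}P(E_\pp)^{1-1/p}\to0.
\end{equation}

\emph{Step 2: linearization.} Fix $\pp$, and take $u=B\theta$ from Lemma \ref{dual} for its labelled intervals. Let $\eta$ be a standard Gaussian vector and $g=B\eta$. With $\theta'=\lambda\theta/(2s)$, we have for every $w\in\mathbb R^n$
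\[
e^{-s|Bw|^2}=e^{s|\theta'|^2-\lambda u\cdot w}\,E_\eta\exp\{\ii\sqrt{2s}\,\eta\cdot(Bw-\theta')\}.
\]
Here $s|\theta'|^2\le C|\pp|$, because $\lambda^2\le Ds$. Hence
\[
|M_\pp|\le e^{C|\pp|}E_g\big|E[e^{z\cdot X^\pp};E_\pp]\big|,\qquad z=\lambda(a-u)+\ii\,(ta+\sqrt{2s}\,g).
\]
For the empty pattern, $M_\emptyset=E_gEe^{z\cdot\xi}$ with $u=0$.

On $E_\pp$, a large $j\in J_l$ has $|X_j|\le n^{-3}e^{t_l}$, so that $|X_j\re z_j|\le Cyn^{-3}$. Thus the large observations change the modulus of any block factor by at most a factor $e$.

Call a block \emph{wild} if $\sqrt{2s}\,|g_j|>\zeta_0/2$ for some $j$ in it, and let $\cW$ be the set of wild blocks. Put $\cB=\cB_1\cup\cB_2\cup\cW$, and let $\cJ$ be its complement. Then $|z_\cJ|_\infty\le\zeta_0$ and $|\re z|_\infty\le\zeta_0$. Lemma \ref{clu} gives
\begin{equation}\label{Mp}
|M_\pp|\le Ce^{C|\pp|}P(E_\pp)^{1-1/p}E_g\big[C^{|\cW|}e^{\re\Lambda(z_\cJ)}\big]+e^{C|\pp|-c\ell}.
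\end{equation}
By \eqref{par}, the last terms sum over all patterns to at most $e^{-c\ell}$. This is negligible, since $\psi-t^2/4\ge-Cy^2$.

\emph{Step 3: the exponent.} Every term in $\re\Lambda(z)-\re\Lambda(z_\cJ)$ has an index in $\cB$, and every cubic term contains a factor $\re z_j$. Therefore
\begin{equation}\label{restore}
|\re\Lambda(z)-\re\Lambda(z_\cJ)|\le C\ell\zeta_0^2|\cB|+Cs|g_\cW|^2\le C|\pp|+C|\cW|+Cs|g_\cW|^2.
\end{equation}
Write $z=v+\ii w$. Then
\[
\re\Lambda(z)=\Lambda(v)-\tfrac12w\cdot\Sigma w-\tfrac12\Theta(v,w,w).
\]
We have $a\cdot u=a\cdot g=0$, $|u|^2\le C|\pp|b/n$ and $|u|_1\le C\sqrt{b|\pp|}$. Put $\beta_0=y^6b/n^2$, which tends to zero. By \eqref{S},
\[
\Lambda(v)=\frac{\lambda^2}2+\frac{\kappa\lambda^3}{6\sqrt n}+O\Big(\frac{y^2}n+y^2|u|^2+\frac{y^3|u|_1}n+\frac{y^3}{n^{3/2}}\Big)
=\frac{\lambda^2}2+\frac{\kappa\lambda^3}{6\sqrt n}+o(1+|\pp|).
\]
The terms involving $w$ add up to
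\[
-\frac{t^2}2(1+o(1))-s\,g\cdot\Sigma g-t\sqrt{2s}\,\big[(\Sigma a-a)\cdot g+\Theta(v,a,g)\big]-s\,\Theta(v,g,g).
\]

Let $\Q$ be the law of $g$ reweighted by $e^{-sg\cdot\Sigma g}$. The normalizing constant is $\det(I+2s\Sigma A)^{-1/2}$, and $\Q$ is centered Gaussian with covariance $A_s\preceq A$. Under $\Q$, the term linear in $g$ has variance at most $C(y^4/n^2+\beta_0)$, by \eqref{A} and \eqref{S}. The last term has variance at most $Cs^2|v|_\infty^2\|A\|\tr A\le C\beta_0$, and mean $-\lambda s\chi(s)+O(y^3|u|_1/n)$. Consequently
\begin{align}
\re\Lambda(z)+s\,g\cdot\Sigma g={}&\psi(\lambda,s)+\tfrac12\log\det(I+2s\Sigma A)\notag\\
&-\tfrac{t^2}2(1+o(1))+R+o(1+|\pp|),\label{re}
\end{align}
where $R$ is a centered polynomial in $g$ of degree at most two with variance $o(1)$ under $\Q$. Diagonalizing it shows that $E_\Q e^{2|R|}\to1$.

\emph{Step 4: wild blocks.} Choose one index in each of $h$ different blocks, and a sign for each. By \eqref{ker}, \eqref{A} and $\ell\ge b$, the signed sum of these coordinates of $g$ has variance at most $Ch/n$ under $\Q$. A wild block has a coordinate of modulus at least $cn^{\delta-1/2}$. So $h$ given blocks are all wild with probability at most
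\[
(2\ell)^h\exp(-chn^{2\delta})\le\exp(-hn^\delta).
\]
For a fixed set $\mathcal S$ of $h$ blocks, $E_\Q\exp(Cs|g_{\mathcal S}|^2)\le\exp(C'sh\ell/n)\le e^h$, because $s\|A\|\to0$. Summing over the possible values of $\cW$ and using the Cauchy--Schwarz inequality, we find for every $C$ that
\begin{equation}\label{wild}
E_\Q\big[\exp(C|\cW|+Cs|g_\cW|^2);\ \cW\ne\emptyset\big]\to0.
\end{equation}
By \eqref{restore}--\eqref{wild}, the expectation in \eqref{Mp} is at most $C\exp(C|\pp|+\psi-t^2/4)$. With \eqref{ie} and \eqref{sum}, this proves the second assertion.

\emph{Step 5: the case $t=0$.} By \eqref{sum} and \eqref{wild}, the nonempty patterns and the event $\cW\ne\emptyset$ contribute $o(e^\psi)$. By Lemma \ref{clu}(a) and \eqref{re}, the rest is
\[
e^\psi E_\Q\big[\exp\{R+\ii\im\Lambda(z)+o(1)\};\ \cW=\emptyset\big].
\]
Here $v=\lambda a$, $w=\sqrt{2s}\,g$, and $\im\Lambda(z)=v\cdot\Sigma w+\frac12\Theta(v,v,w)-\frac16\Theta(w,w,w)$. The two linear terms have variance $o(1)$ as in Step 3. The cubic term is centered. By the Gaussian Poincar\'e inequality, its variance is at most $Cs^3\|A\|\sum_jE_\Q g_j^4\le C\beta_0$. So the expectation tends to $1$.
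\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{inv}
On the domain of Proposition \ref{lap}, \eqref{tr} gives
\begin{equation}\label{crude}
\psi(\lambda,s)=\lambda^2/2-s+o(y^2).
\end{equation}
By passing to subsequences, we may assume that $x$ is bounded or that $x\to\infty$.

If $x$ is bounded, then $M(\lambda,s)\to e^{\lambda^2/2-s}$ near $(0,1)$. Apply the continuity theorem for moment generating functions to the laws reweighted by $e^{-V^2}$. It shows that $L$ is asymptotically standard normal and $V^2\to1$ in probability. Both sides of \eqref{formula} then tend to $1$.

Now let $x\to\infty$. The asserted value of $P(T_n\ge x)$ is $\exp(-x^2/2+o(x^2))$. So $\Omega^c$ is negligible, by Lemma \ref{cov} and \eqref{par}.

\emph{Step 1: $V$ far from one.} For each fixed $\eta_1\in(0,1)$ we show that
\begin{equation}\label{far}
P(L\ge xV,\ |V^2-1|\ge\eta_1,\ \Omega)\le e^{-(1/2+c)x^2}.
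\end{equation}
Markov's inequality with $\lambda=0$ and $s=x^2/\eta_1$, together with \eqref{crude}, gives $P(V^2\le1-\eta_1,\Omega)\le e^{-x^2+o(x^2)}$. In particular $\{V=0\}$ is negligible. Since $EV^2\le C$, we also have $P(V\ge e^{x^2})\le Ce^{-2x^2}$.

Cover the remaining values of $V$ by $O(x^2)$ intervals $[v,(1+\eta_2)v]$ with $v^2\ge1+\eta_1$. On each, use Markov's inequality with $\lambda=x/v$ and $s=\lambda^2/4$. The probability that $L\ge xV$ with $V$ in this interval is at most
\[
\exp\Big\{-x^2\Big(1-\frac{(1+\eta_2)^2}4-\frac1{4v^2}-o(1)\Big)\Big\}.
\]
For small $\eta_2$ this proves \eqref{far}.

\emph{Step 2: change of measure.} Put $s_0=x^2/2$, $v_0^2=\tr(\Sigma A_{s_0})$ and $\lambda_0=xv_0$. Let $\tilde P$ be the probability with density proportional to $e^{\lambda_0L-s_0V^2}1_\Omega$. Define
\[
Y=V^2-v_0^2,\qquad W=\lambda_0(L-\lambda_0)-s_0Y.
\]
As in \cite{JSW}, we compare the boundary of the event with its tangent. Indeed, $L\ge xV$ if and only if $W\ge-x^2(V-v_0)^2/2$. So for any event $E$,
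\begin{equation}\label{tilt}
P(L\ge xV,E,\Omega)=M(\lambda_0,s_0)e^{-\lambda_0^2/2}\,\tilde E\big[e^{-W};\ W\ge-x^2(V-v_0)^2/2,\ E\big].
\end{equation}

Put $\beta=(b+x^2)/n$, so that $\beta x^2\le2n^{-2\epsilon}$. The function $-\frac12\log\det(I+2s\Sigma A)$ has derivative $-v_0^2$ at $s_0$ and second derivative $O(b/n)$. Also $(s\chi(s))'=O(n^{-1/2})$ and $|\theta|x/\sqrt n\le1+\beta\theta^2$. Hence, for each fixed $D$, Proposition \ref{lap} gives
\begin{equation}\label{star}
|\tilde Ee^{\ii tL-\theta Y}|\le C\exp(C\beta\theta^2-t^2/4)\qquad\text{for real }|\theta|\le x^2/4,\ |t|\le2Dx.
\end{equation}
Taking $t=0$ and optimizing over $\theta$, we obtain
\begin{equation}\label{dev}
\tilde P(|Y|\ge d)\le C\exp\{-c_3\min(x^2d,\ d^2/\beta)\},\qquad d>0.
\end{equation}
In particular $xY\to0$ in $\tilde P$-probability. For fixed real $t$, Proposition \ref{lap} also gives $\tilde Ee^{t(L-\lambda_0)}\to e^{t^2/2}$, since $x^2/\sqrt n\to0$. Thus $W/x$ is asymptotically standard normal under $\tilde P$.

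\emph{Step 3: a local limit theorem.} We need \eqref{star} for imaginary $\theta$, and obtain it from the maximum principle. Let $0<\vartheta\le D$, $t=\vartheta\lambda_0$ and $R=\vartheta x^2/(4D)$. The function $h(\theta)=\tilde Ee^{\ii tL-\theta Y}$ is entire. By \eqref{star} with $t=0$, it is bounded by $Ce^{C\beta R^2}$ on the strip $|\re\theta|\le R$. On the real segment $[-R,R]$ it is bounded by $Ce^{C\beta R^2-t^2/4}$. The maximum principle for subharmonic functions bounded above, applied in the upper half of the strip, yields
\[
\log|h(\theta)|\le C+C\beta R^2-\frac{t^2}4\,e^{-\pi\im\theta/(2R)}\cos\frac{\pi\re\theta}{2R}.
\]
Take $\theta=\ii\vartheta s_0=2\ii DR$. Since $\beta R^2=o(t^2)$,
\[
|\tilde Ee^{\ii\vartheta W}|\le C\exp(-c\,\vartheta^2x^2),\qquad|\vartheta|\le D,
\]
where $c$ and $C$ depend on $D$.

We conclude as in Stone \cite{Sto}. Fourier inversion and dominated convergence give $x\tilde Ef(W)\to(2\pi)^{-1/2}\int f$ for every continuous integrable $f$ with compactly supported Fourier transform. The function $e^{-w}1\{w\ge0\}$ has majorants and minorants of this kind with integrals arbitrarily close to $1$ \cite{GV}. Hence, for each $\eta\ge0$,
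\begin{equation}\label{llt}
x\,\tilde E[e^{-W};W\ge-\eta^2]\to e^{\eta^2}/\sqrt{2\pi}.
\end{equation}

\emph{Step 4: conclusion.} The case $\eta=0$ of \eqref{llt} gives the lower bound in \eqref{tilt}. For the upper bound, note that $x^2(V-v_0)^2/2\le x^2Y^2$. So \eqref{llt} controls the part $|Y|\le\eta/x$.

Put $\eta_0=\min(c_3/8,1/2)$. Splitting $(\eta/x,\eta_0]$ dyadically and using \eqref{dev}, we get
\[
\tilde E\big[e^{x^2Y^2};\ \eta/x<|Y|\le\eta_0\big]\le C\log x\cdot\exp\Big\{-\frac{c_3}2\min\Big(\eta x,\frac{\eta^2}{\beta x^2}\Big)\Big\}=o(1/x).
\]
The part $|Y|>\eta_0$ is negligible by \eqref{far}, since $v_0\to1$. Letting $\eta\downarrow0$, we conclude that
\[
P(T_n\ge x)\sim\frac{\det(I+x^2\Sigma A)^{-1/2}}{\sqrt{2\pi}\,x}\exp\Big\{\frac{\kappa\lambda_0^3}{6\sqrt n}-\lambda_0s_0\chi(s_0)\Big\}.
\]
By \eqref{tr}, the exponent is $-(\kappa+O(\eta_n))x^3/(3\sqrt n)$, and it vanishes if $\Theta=0$. Since $(\sqrt{2\pi}\,x)^{-1}\sim(1-\Phi(x))e^{x^2/2}$, this is \eqref{formula}.\qed

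\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{normal}]
The eigenvalues of $x^2\Sigma A$ are nonnegative and uniformly $o(1)$. So the logarithm of the first factor in \eqref{formula} is
\[
\tfrac12x^2(1-\tr\Sigma A)+\big(\tfrac14+o(1)\big)x^4\tr\big((\Sigma A)^2\big).
\]
By \eqref{A}, $1-\tr\Sigma A=\sum_h\gamma_h(1-K(h/b))+O(b/n)$, and $x^2b/n\to0$. The sum is $O(b^{-q})$, and under the extra hypothesis it equals $(k_q\gamma^{(q)}+o(1))b^{-q}$.

Centering changes $A$ by a matrix of rank at most two and norm $O(b/n)$. Also $\sum_hK(h/b)K((h+l)/b)\sim b\int K^2$ for fixed $l$, and $\gamma$ decays exponentially. Hence $\tr((\Sigma A)^2)\sim(b/n)\int K^2$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pivot}]
Put $\Sigma_\theta=I+\theta(\Sigma-I)$ for $0\le\theta\le1$. The derivative of $\log\det(I+x^2\Sigma_\theta A)$ is $x^2\tr((\Sigma-I)\hat A)$, where $\hat A=B(I+x^2B\Sigma_\theta B)^{-1}B\preceq A$. For $w$ extended by zero to $\mathbb Z$,
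\[
w\cdot(\Sigma-I)w=-\sum_{h\ge1}\gamma_h\sum_j(w_{j+h}-w_j)^2.
\]
If $w\sim N(0,A)$, the inner sum has mean at most $C(h/b)^q+Ch/n$, since differences are unaffected by centering. The mean is no larger if $w\sim N(0,\hat A)$. So the two log-determinants differ by $O(x^2b^{-q}+x^2/n)$. In the special case, both $x^2b^{-q}$ and $\eta_nx^3/\sqrt n$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
(1) Since $K$ is continuous and not positive definite, there is a vector $v$ with $nv\cdot Av\le-c$ and $v_1=0$, having a bounded number of nonzero entries, all bounded. Consider the event that $|X_j-n^3v_j|\le1$ on the support of $v$, and that the absolute values of the other $X_j$, $j\ge2$, sum to at most $n^2$. It has probability at least $n^{-C}$.

On this event $nV^2$ is a quadratic polynomial in $X_1$. Its leading coefficient is $1+o(1)$, its linear coefficient is $O(n^3)$, and its constant term lies in $[-Cn^6,-cn^6]$. Its two roots are thus $O(n^3)$ and at least $cn^3$ apart. At one of them $|\sum X_j|\ge cn^3/2$.

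If $X_1$ lies within $n^{-3}$ of this root, on the side where the polynomial is positive, then $0<nV^2\le C$ and $|T_n|\ge n^2$. This has conditional probability at least $n^{-C}$. Symmetry of the law finishes the proof.

(2) Put $h=10\sqrt n/x$ and $\varrho=nh^{-r}$. Both tend to infinity. Let $X_j=Z_j+h^{1-r}-hB_j$, where all variables are independent, $Z_j\sim N(0,1)$, and $B_j$ is Bernoulli with mean $h^{-r}$. Then \eqref{mom} holds with fixed constants, and $\Sigma=I$. By Theorem \ref{main} for the $Z_j$, the value that \eqref{formula} asserts for $P(T_n\ge x)$ is asymptotic to $E[1-\Phi(xV_Z)]$, where $V_Z^2=Z\cdot AZ$.

With probability at least $e^{-2\varrho}$, all $B_j$ vanish. Then $T_n=(a\cdot Z+\mu)/V_Z$, where $\mu=\sqrt n\,h^{1-r}$ and $a\cdot Z$ is independent of $V_Z$. We have $x\mu=10\varrho$ and $\mu^2=o(\varrho)$. Since $1-\Phi(w-\mu)\ge(1-\Phi(w))e^{w\mu-\mu^2/2}$,
\[
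P(T_n\ge x)\ge e^{3\varrho-o(\varrho)}E[1-\Phi(xV_Z);\ V_Z\ge1/2].
\]
Chernoff's bound gives $P(V_Z<1/2)\le e^{-cn/b}$, which is negligible because $x^2=o(n/b)$. The ratio therefore tends to infinity.
\end{proof}

\end{document}
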